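# Regularization and uniqueness of the collision orbits in the electromagnetic two-body problem with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two opposite charges of arbitrary masses moving on a line in action-at-a-distance electrodynamics. We prove that at every energy below the sum of the rest masses there is exactly one orbit that leaves a collision and returns to one, up to Poincaré transformations. Neither symmetry nor weak coupling is assumed. Uniqueness follows from splitting the Fokker action into two parts, each convex in its own parameter. We also derive a covariant equation that is regular at the collision, and the law by which the velocities reach the speed of light. This law contains a logarithm to the power $\log_2(m_1/m_2)$ and a periodic function of a double logarithm. It rules out a power series at the collision for unequal masses, and also for equal masses at strong binding.

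## I. INTRODUCTION

In action-at-a-distance electrodynamics the force on a charge depends on both the past and the future of the other charges. Even two bodies therefore obey a state-dependent delay equation with no evident initial-value problem. Opposite charges on a line present a second obstacle: their bound motion begins and ends in a collision, where the force is infinite. Here we overcome both obstacles for arbitrary masses. We regularize the collision, determine the motion near it, and prove that there is exactly one collision orbit at each energy below the ionization threshold.

The theory is due to Schwarzschild, Tetrode and Fokker [1] and to Wheeler and Feynman [2]. For charges $\pm e$ and $c=1$ its action is

$$
S_F=-m_1\int d\tau_1-m_2\int d\tau_2+e^2\iint\delta\big(\|x_1-x_2\|^2\big)\,dx_1\cdot dx_2 . \tag{1}
$$

The published theorems on collinear motion concern like charges. Driver [4] proved existence and uniqueness for identical charges that move symmetrically and are sufficiently far apart. Bauer, and later Bauer, Deckert, Dürr and Hinrichs [5], proved existence for prescribed asymptotic data. Deckert and Hinrichs [6] proved existence on a half-line for prescribed trajectory strips. For opposite charges there are Schild's circular orbits [3], and De Luca [7] showed that those of large radius are local minima of the action.

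The closest work is that of Hollander and De Luca [8]. They treated mirror-symmetric orbits of equal masses, assumed a series expansion at the collision, derived a regular equation and integrated it numerically. They left open the existence and uniqueness of the orbits, a covariant treatment, and whether every equal-mass orbit is a boosted symmetric one. They also doubted that unequal masses could be regularized at all. We settle these questions for collision orbits.

Section II puts the equations in light-cone form. Section III gives the regular equation and the energy (Theorem 1), and Section IV gives the collision law (Theorem 2). Sections V and VI contain the main result: there is exactly one orbit for each period (Theorem 3) and for each energy below threshold (Theorem 4). Section VII is a discussion. Appendix A constructs the orbits, and Appendix B shows that the periodic function in the collision law need not be constant.

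## II. THE EQUATIONS OF MOTION

We use units with $c=1$ and $2e^2=1$, and place particle 1 on the right. Its equation of motion is

$$
m_1\frac{d}{dt}\frac{v_1}{\sqrt{1-v_1^2}}=-\frac14\left[\frac1{r_+^2}\,\frac{1-v_{2+}}{1+v_{2+}}+\frac1{r_-^2}\,\frac{1+v_{2-}}{1-v_{2-}}\right]. \tag{2}
$$

The signs $+$ and $-$ mark the advanced and retarded points on world line 2, and $r_\pm$ are the distances to them. Particle 2 obeys the mirror-image equation.

A *collision orbit* is a $C^2$ solution on a bounded open time interval, with $|v_i|<1$ and $x_1>x_2$, such that $x_1-x_2\to0$ at both ends. The two collisions are timelike separated, so a Poincaré transformation puts them at $(t,x)=(0,0)$ and $(T,0)$. We work in this frame and call $T$ the period.

The coordinates $u=t-x$ and $w=t+x$ both increase from $0$ to $T$ along each world line. All advanced and retarded points thus lie between the two collisions, and the problem is closed. Write world line 1 as $w=f(u)$ and world line 2 as $u=g(w)$, and set $F=f^{-1}$, $G=g^{-1}$. Light rays of constant $u$ go from particle 2 to particle 1, and rays of constant $w$ go from 1 to 2. Twice their spatial lengths are

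$$
a(u)=f(u)-G(u),\qquad b(w)=g(w)-F(w). \tag{3}
$$

At a point $(u,w)$ of world line 1 we have $r_-=a(u)/2$ and $r_+=b(w)/2$, and the corresponding velocity factors in (2) are $G'(u)$ and $g'(w)$. Define $p=\sqrt{f'}$ on world line 1 and $q=\sqrt{g'}$ on world line 2. The equations of motion become

$$
\begin{aligned}
m_1\,dp&=-\mathcal E_1\,dw, & m_1\,d(1/p)&=\mathcal E_1\,du, & \mathcal E_1&=\frac{G'(u)}{a(u)^2}+\frac{g'(w)}{b(w)^2},\\
m_2\,dq&=-\mathcal E_2\,du, & m_2\,d(1/q)&=\mathcal E_2\,dw, & \mathcal E_2&=\frac{f'(u)}{a(u)^2}+\frac{F'(w)}{b(w)^2}.
\end{aligned} \tag{4}
$$

Both $p$ and $q$ are strictly decreasing. Hence $f$ and $g$ are concave, with $f(u)\ge u$ and $g(w)\ge w$.

We use two symmetries. *Exchange* swaps $1\leftrightarrow2$, $u\leftrightarrow w$, $f\leftrightarrow g$ and $a\leftrightarrow b$. *Time reversal* is the map $(u,w)\mapsto(T-w,T-u)$. It inverts $p$ and $q$ and swaps the two families of rays.

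The following lemma extends the observation of [8] that the particles collide at the speed of light.

**Lemma 1.** *Along a collision orbit, $p$ and $q$ decrease from $\infty$ to $0$. As $w\to0$,*

$$
F'(w)=O\big(g(w)^2\big),\qquad F(w)=O\big(w\,g(w)^2\big),\qquad b(w)=g(w)\big[1+O(g(w))\big]. \tag{5}
$$

*The exchanged estimates hold for $G$ and $a$ as $u\to0$.*

*Proof.* Since $0<b<g$, we have $\mathcal E_1>g'/g^2$. Integrating (4) from $w$ to $T/2$ gives $m_1p\ge 1/g(w)-1/g(T/2)$. Thus $p\to\infty$ and $F'=p^{-2}=O(g^2)$. Convexity gives $F\le wF'$, and the other two estimates follow. Exchange and time reversal give the remaining statements. ∎

## III. TWO FINITE VARIABLES AND THE ENERGY

On world lines 1 and 2, respectively, define

$$
Q_1(w)=m_1p-\frac1{b(w)},\qquad Q_2(u)=m_2q-\frac1{a(u)} . \tag{6}
$$

For symmetric orbits a similar combination appears in [8] as an approximation to the energy. Here the $Q_i$ are exact dynamical variables. Let $\tau_i$ be the proper time of particle $i$ between the collisions.

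**Theorem 1.** *For any masses and any collision orbit, the functions $F,G,Q_1,Q_2$ are $C^1$ on $[0,T)$ and satisfy*

$$
\begin{aligned}
F'(w)&=\rho_1b^2, & Q_1'(w)&=-\rho_1(w)-\rho_2(F(w)), & \rho_1&=\frac{m_1^2}{(1+Q_1b)^2},\\
G'(u)&=\rho_2a^2, & Q_2'(u)&=-\rho_2(u)-\rho_1(G(u)), & \rho_2&=\frac{m_2^2}{(1+Q_2a)^2}.
\end{aligned} \tag{7}
$$

*At the collision $F=G=a=b=0$ and $Q_1=Q_2=M$, where*

$$
M=\frac{m_1\tau_1+m_2\tau_2-1}{T}. \tag{8}
$$

*Proof.* Since $F'=p^{-2}$ and $1+Q_1b=m_1pb$, we have $F'/b^2=\rho_1$. Likewise $G'/a^2=\rho_2$. When (6) is differentiated using (4), the terms $g'/b^2$ and $f'/a^2$ cancel. This gives (7) on $(0,T)$. By Lemma 1 the $\rho_i$ are bounded near the collision. The $Q_i$ therefore have finite limits, and the right-hand sides of (7) extend continuously to $0$.

To find these limits, take a ray of constant $u$, with ends $w_2=G(u)$ and $w_1=f(u)$. Evaluate $p$ and $q$ at its ends and set

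$$
P=m_1p+\frac{m_2}{q}-\frac1{b(w_1)}+\int_{w_2}^{w_1}\frac{F'(w)}{b(w)^2}\,dw . \tag{9}
$$

Because $G'\,dw_1=f'\,dw_2$, Eq. (4) gives

$$
d\Big(m_1p+\frac{m_2}q\Big)=\frac{F'(w_2)}{b(w_2)^2}\,dw_2-\frac{g'(w_1)}{b(w_1)^2}\,dw_1 .
$$

The differential of the last two terms of (9) is the negative of this, so $P$ is constant. Letting $u\to0$ shows that $P=Q_1(0)$.

Now integrate (9) over $0<u<T-\varepsilon$. Put $h=g\circ f$ and substitute $w=f(z)$ in the inner integral. Then $F'dw=dz$, $b(w)=h(z)-z$, and the condition $w_2<w<w_1$ becomes $z<u<h(z)$. All integrals converge at $0$ by Lemma 1. Interchanging the integrations gives

$$
\int_0^{T-\varepsilon}\Big(m_1p+\frac{m_2}q\Big)du-(T-\varepsilon)P=\int_0^{T-\varepsilon}\frac{\max\{h(z)-T+\varepsilon,\,0\}}{(h(z)-z)^2}\,dz . \tag{10}
$$

For small $\varepsilon$ the last integrand vanishes on $z<T/2$. On $z\ge T/2$, concavity gives $h(z)-z\ge c_0(T-z)$ for some $c_0>0$. Lemma 1 also gives $h'(T^-)=0$.

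After the substitution $z=T-\varepsilon\zeta$, the integrand is therefore bounded by $(c_0\zeta)^{-2}$ and tends to $\zeta^{-2}$. So the right-hand side of (10) tends to $\int_1^\infty\zeta^{-2}d\zeta=1$. Since $d\tau_1=p\,du$ and $d\tau_2=du/q$, we obtain $P=M$. Exchange gives $Q_2(0)=M$. ∎

The steps leading to (7) are reversible when $1+Q_1b$ and $1+Q_2a$ are positive, so (7) is equivalent to the equations of motion. Both denominators equal one at the collision, and no indeterminate quotient remains. The system is covariant: the boost $(u,w)\mapsto(u/\lambda,\lambda w)$ sends $(Q_1,Q_2)$ to $(\lambda Q_1,Q_2/\lambda)$ and preserves (7).

The constant (9) and its exchanged version are the light-cone components of the conserved total momentum [2]. They are equal in our frame, so the spatial momentum vanishes and $M$ is the total energy. For symmetric orbits $M$ corresponds to $2E$ in [8]. In general units (8) reads $m_1\tau_1+m_2\tau_2=MT+2e^2$. This is the relativistic virial theorem [9] with an extra term from the collisions.

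## IV. THE MOTION NEAR THE COLLISION

**Theorem 2.** *Let $\nu=\log_2(m_1/m_2)$ and $L=\log(1/t)$. For every collision orbit there are positive Lipschitz functions $\Phi_1,\Phi_2$ of period one such that, as $t\to0$,*

$$
\begin{aligned}
1-v_1(t)&=8t\,L^{\nu}\,\Phi_1(\log_4L)\,\big[1+O(L^{-1}\log L)\big],\\
1+v_2(t)&=8t\,L^{-\nu}\,\Phi_2(\log_4L)\,\big[1+O(L^{-1}\log L)\big].
\end{aligned} \tag{11}
$$

*They satisfy $\Phi_1(\sigma)\,\Phi_2(\sigma+\tfrac12)=m_1m_2/2$.*

*Proof.* By (5) and (7),

$$
F'(w)=m_1^2g(w)^2\big[1+O(g(w))\big],\qquad G'(u)=m_2^2f(u)^2\big[1+O(f(u))\big]. \tag{12}
$$

*Step 1: local exponents.* Put $\theta_1(w)=F/(wF')$ and $\theta_2(u)=G/(uG')$. By convexity both lie in $(0,1]$. Integrating (12) gives

$$
\theta_1(w)=\big[1+O(g(w))\big]\int_0^1\Big(\frac{g(rw)}{g(w)}\Big)^2dr .
$$

Also $d\log g/d\log w=\theta_2(g(w))$. If $0\le\lambda_-\le\theta_2\le\lambda_+$ on $(0,g(w)]$, the quotient in the integral lies between $r^{\lambda_+}$ and $r^{\lambda_-}$. Hence

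$$
\frac1{1+2\lambda_+}-Cg(w)\le\theta_1(w)\le\frac1{1+2\lambda_-}+Cg(w). \tag{13}
$$

The exchanged inequality holds as well.

*Step 2: a bouncing ray.* Follow a light ray back toward the collision. Starting from $0<\xi_0\le c_*$, set $\xi_{n+1}=F(\xi_n)$ for even $n$ and $\xi_{n+1}=G(\xi_n)$ for odd $n$. Write $m_{(n)},\theta_{(n)}$ for $m_1,\theta_1$ when $n$ is even and for $m_2,\theta_2$ when $n$ is odd. In this step the small number $c_*$ and all constants depend only on the constants and range of validity of (12), and on an upper bound for the masses.

For $n\ge1$, Eq. (12) gives

$$
\xi_{n+1}=\theta_{(n)}(\xi_n)\,m_{(n)}^2\,\xi_n\,\xi_{n-1}^2\big[1+O(\xi_{n-1})\big]\le\xi_n/8 . \tag{14}
$$

Let $\delta_n$ be the supremum of $|\theta_{(n)}-\frac12|$ over $(0,\xi_n]$. Taking $\lambda_+=1$ in (13) gives $\theta_{(n)}\ge3/10$ on this interval for $n\ge1$. Taking $\lambda_-=3/10$ then gives $\theta_{(n)}\le7/10$ for $n\ge2$. So $\delta_n\le1/5$ for $n\ge2$, and a third use of (13) gives

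$$
\delta_n\le\frac{\delta_{n-1}}{2(1-\delta_{n-1})}+C\,8^{-n}\qquad(n\ge3).
$$

The coefficient of $\delta_{n-1}$ is at most $5/8$, so $\delta_n=O((5/8)^n)$. Consequently $\prod_{n\ge2}(1-\delta_n)^{-1}$ converges. Multiplying the same inequality by $2^n$ now shows that $\delta_n=O(2^{-n})$.

With $Z_n=\log(\xi_{n+1}/\xi_n^2)$, Eq. (14) becomes

$$
Z_n+Z_{n-1}=\log\big(m_{(n)}^2/2\big)+O(2^{-n})\qquad(n\ge1). \tag{15}
$$

*Step 3: the periodic function.* Restrict $\xi_0$ to the compact interval $[G(F(c_*)),c_*]$. Every small $w$ is then some $\xi_n$ with $n$ even, and the estimates below are uniform in $\xi_0$.

Put $\ell_n=\log(1/\xi_n)$, so that $\ell_{n+1}=2\ell_n-Z_n$. By (15), $Z_n=O(n+1)$ and

$$
\ell_{n+1}+\ell_n=2(\ell_n+\ell_{n-1})+O(1).
$$

Since $\ell_n$ increases to infinity uniformly, it lies between two fixed positive multiples of $2^n$.

Write $\ell(w)=\log(1/w)$, $Z(w)=\log(F(w)/w^2)$ and $w_-=G(F(w))$. The preceding estimates give

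$$
\theta_1(w)=\tfrac12+O(\ell^{-1}),\qquad Z(w_-)-Z(w)=\nu\log4+O(\ell^{-1}),\qquad \ell(w_-)=4\ell+O(\log\ell). \tag{16}
$$

Regard $\Psi=Z-\nu\log\ell$ as a function of $\sigma=\log_4\ell$. Because $dZ/d\ell=2-1/\theta_1=O(\ell^{-1})$, the derivative $d\Psi/d\sigma$ is bounded. The last two relations in (16) then give

$$
\Psi(\sigma+1)-\Psi(\sigma)=O(\sigma4^{-\sigma}).
$$

This error is summable over integer shifts. Hence $\Psi(\sigma+j)$ converges, as the integer $j\to\infty$, to a Lipschitz function $\log\Phi_1(\sigma)$ of period one, and

$$
F(w)=w^2\ell^{\nu}\,\Phi_1(\log_4\ell)\big[1+O(\ell^{-1}\log\ell)\big].
$$

Now use $1-v_1=2F'/(1+F')$, $F'=F/(w\theta_1)$ and $w=2t-F(w)$ to obtain the first line of (11). Exchange gives the second.

Finally, $\ell(F(w))=2\ell+O(\log\ell)$. Equation (15) for odd $n$ therefore gives $2^{-\nu}\Phi_1(\sigma)\Phi_2(\sigma+\frac12)=m_2^2/2$, which is the stated relation. ∎

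The series of [8] has $1-v_1$ asymptotically proportional to $t$. That is the special case $m_1=m_2=m$ and $\Phi_1=\Phi_2=m/\sqrt2$. For unequal masses, (11) shows that $1-v_1$ is not asymptotic to a multiple of any power of $t$, which explains why no formal series was found there. Periodic factors of this kind are familiar from linear equations with a rescaled argument [10].

## V. EXISTENCE AND UNIQUENESS OF THE COLLISION ORBITS

Let $\mathcal C$ be the set of concave nondecreasing functions $f:(0,T]\to(0,T]$ with $f(T)=T$. On $\mathcal C\times\mathcal C$ define

$$
\begin{aligned}
S[f,g]&=-m_1\int_0^T\!\sqrt{f'}\,du-m_2\int_0^T\!\sqrt{g'}\,dw+I[f\circ g]+I[g\circ f],\\
I[h]&=\frac12\int_0^T\Big[\frac1{h(z)-z}-\frac1{T-z}\Big]dz\ \in[0,\infty].
\end{aligned} \tag{17}
$$

To relate this to (1), label the rays of constant $u$ of a collision orbit by

$$
s=w_1+w_2=f(u)+G(u)\in(0,2T),
$$

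so that $w_1=(s+a)/2$ and $w_2=(s-a)/2$. The quantity $I[f\circ g]$ is the integral of $\frac12(w_1-w_2)^{-2}$ over the region $0<w_2<T$, $f(g(w_2))<w_1<T$. Changing variables to the sum and difference of $w_1$ and $w_2$ gives

$$
I[f\circ g]=\frac14\int_0^{2T}\Big[\frac1{a(s)}-\frac1{a_0(s)}\Big]ds,\qquad a_0(s)=\min(s,2T-s). \tag{18}
$$

These rays contribute $\frac14\int ds/a$ to (1). Thus $S$ is the Fokker action with a divergent constant removed. By Lemma 1 and time reversal,

$$
a(s)=a_0(s)+O\big(a_0(s)^3\big) \tag{19}
$$

at both ends, so $S$ is finite on collision orbits.

**Theorem 3.** *For all $m_1,m_2,T>0$ there is exactly one collision orbit from $(0,0)$ to $(T,0)$. It is smooth between the collisions and is the only minimizer of $S$ on $\mathcal C\times\mathcal C$.*

Appendix A shows that $S$ has a minimizer and that every minimizer is a smooth collision orbit. It remains to prove uniqueness.

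The term (18) is convex in $a(s)$, but the other family of rays needs a different parameter. Each family by itself is Fokker's model with one retarded and one advanced interaction, studied by Staruszkiewicz [11]. We separate the two families by dividing the kinetic terms between them, in proportion to the forces they exert on a given orbit.

Fix a collision orbit $\gamma$. Write $\mathcal E_i=\mathcal E_i^a+\mathcal E_i^b$, where the two terms are those in (4) with denominators $a^2$ and $b^2$. For $j=a,b$, choose functions $\alpha_i^j,\beta_i^j$ on world line $i$ with

$$
d\alpha_1^j=-\mathcal E_1^j\,dw,\quad d\beta_1^j=\mathcal E_1^j\,du,\qquad d\alpha_2^j=\mathcal E_2^j\,dw,\quad d\beta_2^j=-\mathcal E_2^j\,du . \tag{20}
$$

By (4), the constants of integration can be chosen so that

$$
\sum_j(\alpha_1^j,\beta_1^j)=m_1(p,1/p),\qquad \sum_j(\alpha_2^j,\beta_2^j)=m_2(1/q,q).
$$

Let $(U,W)$ be a vector with positive $u$ and $w$ components. By Lemma 1 it is tangent to world line $i$ at exactly one point. Define $N_i^j(U,W)$ as the value of $\frac12(\alpha_i^jU+\beta_i^jW)$ at that point. This function is homogeneous of degree one.

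**Lemma 2.** *The functions $N_i^j$ have the following properties.*

*(i) $N_i^a+N_i^b=m_i\sqrt{UW}$.*

*(ii) At every point of world line $i$, $N_i^j(U,W)\le\frac12(\alpha_i^jU+\beta_i^jW)$, with equality only at the point of tangency.*

*(iii) $|N_i^j(U,W)|\le C(U+W)$.*

*Proof.* By exchange it suffices to treat $i=1$. At the point of tangency $pU=W/p=\sqrt{UW}$, which gives (i).

Along the world line,

$$
\frac{d}{du}\big(\alpha_1^jU+\beta_1^jW\big)=\mathcal E_1^j\,(W-p^2U).
$$

Since $\mathcal E_1^j>0$ and $p$ decreases, this is negative before the point of tangency and positive after it. This proves (ii).

Finally, $|d\alpha_1^j|\le m_1|dp|$ and $|d\beta_1^j|\le m_1|d(1/p)|$. Hence $|\alpha_1^j|\le C(1+p)$ and $|\beta_1^j|\le C(1+1/p)$, which gives (iii). ∎

*Proof of uniqueness.* Let $\tilde\gamma=(\tilde f,\tilde g)$ be any collision orbit with the same endpoints. Keep the functions $N_i^j$ built from $\gamma$. By (i) and (iii), $S[\tilde\gamma]=S^a[\tilde\gamma]+S^b[\tilde\gamma]$, where

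$$
S^a[\tilde\gamma]=-\int N_1^a(d\tilde u,d\tilde w_1)-\int N_2^a(d\tilde u,d\tilde w_2)+I[\tilde f\circ\tilde g]
$$

and $S^b$ is the exchanged expression. All these integrals converge absolutely.

Parametrize the rays of constant $u$ of both orbits by $s$, and denote $d/ds$ by a dot. Evaluate $\alpha_i^a$ and $\beta_i^a$ at the ends of ray $s$ of $\gamma$. Since $\mathcal E_1^a=G'/a^2$ and $\mathcal E_2^a=f'/a^2$, Eq. (20) gives

$$
\alpha_1^a+\alpha_2^a=A=\text{const},\qquad \dot k=\frac1{a^2}\quad\text{for }k=\beta_1^a-\beta_2^a . \tag{21}
$$

Define

$$
D(s)=\sum_{i=1}^2\Big[\tfrac12\big(\alpha_i^a\dot{\tilde u}+\beta_i^a\dot{\tilde w}_i\big)-N_i^a(\dot{\tilde u},\dot{\tilde w}_i)\Big].
$$

By (ii), $D\ge0$, and $D$ vanishes when $\tilde\gamma=\gamma$.

Put $\Delta u=\tilde u-u$ and $\Delta a=\tilde a-a$ at equal $s$. Then $\tilde w_1-w_1=\Delta a/2$ and $\tilde w_2-w_2=-\Delta a/2$. By (18) and (21), the integrand of $S^a[\tilde\gamma]-S^a[\gamma]$ is

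$$
D-\frac A2\,\Delta\dot u-\frac k4\,\Delta\dot a+\frac14\Big(\frac1{\tilde a}-\frac1a\Big)
=D+\frac{(\Delta a)^2}{4a^2\tilde a}-\frac{d}{ds}\Big(\frac A2\,\Delta u+\frac k4\,\Delta a\Big).
$$

The boundary terms vanish. Indeed $\Delta u\to0$ at both ends, while (19) and (21) give $k=O(1/a_0)$ and $\Delta a=O(a_0^3)$. Therefore

$$
S^a[\tilde\gamma]-S^a[\gamma]=\int_0^{2T}\Big[D+\frac{(\Delta a)^2}{4a^2\tilde a}\Big]ds\ \ge\ 0 . \tag{22}
$$

The exchanged argument applies to $S^b$, so $S[\tilde\gamma]\ge S[\gamma]$.

Building the splitting from $\tilde\gamma$ instead gives the opposite inequality. Hence the integral in (22) is zero. From $\Delta a\equiv0$ we get $\tilde w_i=w_i$. From $D\equiv0$ and (ii), the vector $(\dot{\tilde u},\dot w_1)$ is parallel to $(\dot u,\dot w_1)$, so $\tilde u=u$. The two orbits coincide. ∎

Time reversal maps a collision orbit to one with the same endpoints, and so does reflection when the masses are equal. Uniqueness therefore gives the following.

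**Corollary.** *Every collision orbit satisfies $x_i(T-t)=x_i(t)$. If $m_1=m_2$, it also satisfies $x_2(t)=-x_1(t)$. Thus every equal-mass collision orbit is a translated and boosted symmetric orbit.*

## VI. ONE ORBIT AT EACH ENERGY

**Theorem 4.** *The energy $M(T)$ is a continuous, strictly increasing map of $(0,\infty)$ onto $(-\infty,m_1+m_2)$. Hence, up to Poincaré transformations, there is exactly one collision orbit with each energy $M<m_1+m_2$, and none with $M\ge m_1+m_2$.*

*Proof.* Rescale $[0,T]$ to $[0,1]$. The functional $I$ is scale invariant, so

$$
S=J-TK,\qquad J=I[f\circ g]+I[g\circ f],\qquad K=\int_0^1\big(m_1\sqrt{f'}+m_2\sqrt{g'}\big)dz .
$$

Let $J_T$ and $K_T$ be the values at the minimizer. Then $0<K_T\le m_1+m_2$, and (8) reads

$$
M(T)=K_T-1/T. \tag{23}
$$

Add the minimality inequalities $J_T-TK_T\le J_{T'}-TK_{T'}$ and $J_{T'}-T'K_{T'}\le J_T-T'K_T$. The result is $(T'-T)(K_{T'}-K_T)\ge0$. So $M$ is strictly increasing, lies below $m_1+m_2$, and tends to $-\infty$ as $T\to0$.

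Let $T_n\to T>0$. By Step 1 of Appendix A, every subsequence of the rescaled minimizers has a convergent subsequence, along which $K$ converges and $J$ is lower semicontinuous. The limit minimizes $J-TK$, so it is the unique minimizer for $T$. Thus $K_{T_n}\to K_T$, and $M$ is continuous.

Finally, for $0<\delta<1$ the trial pair $f=g=\min(1,z+\delta)$ has $K=(1-\delta)(m_1+m_2)$ and a finite value $J^{(\delta)}$ of $J$. Since $J_T\ge0$, minimality gives

$$
K_T\ge(1-\delta)(m_1+m_2)-J^{(\delta)}/T .
$$

Letting $T\to\infty$ and then $\delta\to0$ shows that $M\to m_1+m_2$. ∎

## VII. CONCLUSIONS AND DISCUSSION

Although the equations have both advanced and retarded arguments, their collision orbits are labeled by the energy alone, as in the collinear Kepler problem. This holds for every mass ratio and at arbitrarily strong binding. The orbits are global minima of the renormalized action, which parallels Gordon's theorem for Kepler orbits [12].

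The collision can be regularized covariantly for all masses, by Eq. (7), but regularity does not imply a power series. Unequal masses always produce a logarithmic correction. For equal masses, Appendix B shows that $(1-v_1)/t$ has no limit at the collision when the energy is sufficiently negative. At those energies the true orbit does not have the expansion assumed in [8]. We have not determined whether $\Phi_i$ is nonconstant at every energy, or how large its oscillation is at the energies computed in [8].

The uniqueness proof relies on collinear motion and on attraction, which makes the interaction term (18) convex. It says nothing about like charges or about motion in three dimensions. Orbits that escape to infinity are not treated here.

## APPENDIX A: THE MINIMIZER OF THE ACTION

*Step 1: existence.* Every $f\in\mathcal C$ satisfies $z\le f(z)\le T$ and $0\le f'(z)\le T/z$. Any sequence in $\mathcal C\times\mathcal C$ therefore has a subsequence converging locally uniformly on $(0,T]$. By concavity the derivatives converge almost everywhere. The proper times converge by dominated convergence. The compositions converge pointwise, so the terms $I$ are lower semicontinuous by Fatou's lemma.

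Since $S\ge-(m_1+m_2)T$, and $S=0$ for $f=g\equiv T$, a minimizer exists and has finite action. Let $(f,g)$ be any minimizer. The function $f(g(z))-z$ is concave and nonnegative, and it is not identically zero because $I$ is finite. It is therefore positive on $(0,T)$. The same holds for $g(f(z))-z$.

*Step 2: there are no lightlike segments.* Suppose that $f(0^+)=w_0>0$. On $(0,\varepsilon]$ replace $f$ by the segment from $(0,w_0/2)$ to $(\varepsilon,f(\varepsilon))$. The new function lies in $\mathcal C$. The new proper time on this interval is at least $\sqrt{\varepsilon w_0/2}$, while the old one is at most $\sqrt{\varepsilon(f(\varepsilon)-w_0)}=o(\sqrt\varepsilon)$.

Because $g(z)\ge z$, the two compositions change only for $z<\varepsilon$, and their new values there are at least $w_0/2$. The terms $I$ thus increase by at most $O(\varepsilon)$. For small $\varepsilon$ the action decreases, a contradiction. Hence $f(0^+)=0$.

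Suppose next that $f$ first reaches $T$ at some $u_0<T$. Fix $u_1\in(u_0,T)$ and define $u_\varepsilon<u_0$ by $f(u_\varepsilon)=T-\varepsilon$. Replace $f$ on $[u_\varepsilon,u_1]$ by its chord. The new proper time on this interval is at least $\sqrt{\varepsilon(u_1-u_0)}$, while the old one is at most $\sqrt{\varepsilon(u_0-u_\varepsilon)}=o(\sqrt\varepsilon)$.

The compositions change only at points $z\le u_1$, where their old and new values both lie in $[T-\varepsilon,T]$. The terms $I$ change by $O(\varepsilon)$, and again the action decreases, a contradiction.

The same arguments apply to $g$. So $f$ and $g$ extend to increasing homeomorphisms of $[0,T]$. By concavity their slopes are bounded above and away from zero on compact subsets of $(0,T)$.

*Step 3: the equations of motion.* Let $\varphi\in C_c^\infty(0,T)$ and $f_\varepsilon=f+\varepsilon\varphi$. For small $|\varepsilon|$ this function is increasing and $S[f_\varepsilon,g]$ is well defined, although $f_\varepsilon$ need not be concave.

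Let $\hat f\in\mathcal C$ be its least concave majorant. Passing from $f_\varepsilon$ to $\hat f$ cannot increase the terms $I$, because it does not lower either composition. It cannot decrease the proper time, by the Cauchy–Schwarz inequality on each interval where $\hat f$ is a chord. Hence

$$
S[f_\varepsilon,g]\ge S[\hat f,g]\ge S[f,g].
$$

We may differentiate (17) under the integral sign at $\varepsilon=0$, since $g$ is locally Lipschitz and is differentiable at $f(u)$ for all but countably many $u$. Substituting $z=G(u)$ in the term $I[f\circ g]$, we obtain

$$
m_1\int_0^T\frac{\varphi'}{p}\,du+\int_0^T\varphi(u)\left[\frac{G'(u)}{a(u)^2}+\frac{g'(f(u))}{b(f(u))^2}\right]du=0 .
$$

This is $m_1\,d(1/p)=\mathcal E_1\,du$ in the sense of distributions. Since $\mathcal E_1$ is locally bounded, $1/p$ is locally Lipschitz and $f\in C^1$. Likewise $g\in C^1$.

The fields $\mathcal E_i$ are then continuous, so (4) holds classically. Repeating the argument gives $f,g\in C^\infty(0,T)$. By Steps 1 and 2 the world lines are timelike and meet only at their endpoints. The minimizer is a collision orbit. ∎

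## APPENDIX B: THE MODULATION FOR EQUAL MASSES

For $m_1=m_2=m$, the Corollary gives $f=g$ and $\Phi_1=\Phi_2=\Phi$.

**Proposition.** *There is an absolute constant $c_1>0$ such that $\max\Phi/\min\Phi\ge c_1(mT)^{-2}$ whenever $mT\le1/64$. In particular, $\Phi$ is nonconstant at all sufficiently negative energies.*

*Proof.* Rescale to $T=1$. This replaces $m$ by $\mu=mT$ and multiplies $\Phi$ by a constant.

The trial pair $f=g=\min(1,z+\frac12)$ has $I=0$ and $S=-\mu$. The proper time $\tau$ of each particle of the minimizer therefore satisfies $\tau\ge\frac12$. The Cauchy–Schwarz inequality on $(0,\frac1{16})$ and $(\frac1{16},1)$ gives $\tau\le\frac14+\sqrt{1-g(1/16)}$. Hence $b\le g\le15/16$ on $[0,\frac1{16}]$.

By (7) and (8), $Q=Q_1=Q_2$ decreases from $M=2\mu\tau-1\in(-1,0)$. Consider an initial subinterval of $[0,\frac1{16}]$ on which $Q\ge-31/30$. On it,

$$
\tfrac1{32}\le1+Qb\le1,\qquad \rho_i\le1024\mu^2,\qquad Q\ge-1-128\mu^2>-\tfrac{31}{30}.
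$$

By continuity these bounds hold on all of $[0,\frac1{16}]$. It follows that $F(1/16)\le64\mu^2$, and that (12) holds on this interval with absolute constants.

The number $c_*\le1/16$ and the error constant in (15) can therefore be taken absolute. Start the bouncing ray at $\xi_0=c_*$. Then $e^{Z_0}\le64\mu^2/c_*^2$, and (15) bounds $|Z_{2j}-Z_0|$ by an absolute constant for all $j$.

By Step 3 of the proof of Theorem 2, $Z_{2j}-\log\Phi(\log_4\ell_{2j})\to0$. Thus $\min\Phi\le C\mu^2$ with $C$ absolute. The relation $\Phi(\sigma)\Phi(\sigma+\frac12)=\mu^2/2$ then gives $\max\Phi\ge1/(2C)$, which proves the bound. The last statement follows from Theorem 4. ∎

## REFERENCES

[1] K. Schwarzschild, Göttinger Nachr. (1903), 132; H. Tetrode, Z. Phys. **10**, 317 (1922); A. D. Fokker, Z. Phys. **58**, 386 (1929).

[2] J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. **17**, 157 (1945); **21**, 425 (1949).

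[3] A. Schild, Phys. Rev. **131**, 2762 (1963).

[4] R. D. Driver, Phys. Rev. D **19**, 1098 (1979).

[5] G. Bauer, *Ein Existenzsatz für die Wheeler-Feynman-Elektrodynamik* (Utz, Munich, 1997); G. Bauer, D.-A. Deckert, D. Dürr and G. Hinrichs, *Global solutions to the electrodynamic two-body problem on a straight line*, arXiv:1603.05115.

[6] D.-A. Deckert and G. Hinrichs, *Electrodynamic two-body problem for prescribed initial data on the straight line*, arXiv:1507.04991.

[7] J. De Luca, *Variational principle for the Wheeler-Feynman electrodynamics*, arXiv:0901.1077.

[8] E. B. Hollander and J. De Luca, *Regularization of the collision in the electromagnetic two-body problem*, arXiv:nlin/0405037.

[9] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, §34.

[10] T. Kato and J. B. McLeod, Bull. Amer. Math. Soc. **77**, 891 (1971).

[11] A. Staruszkiewicz, Ann. Inst. H. Poincaré A **14**, 69 (1971).

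[12] W. B. Gordon, Amer. J. Math. **99**, 961 (1977).
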